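\documentclass[12pt,reqno]{amsart}

\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage[all]{xy}

\setlist[enumerate]{label={\rm(\roman*)},itemsep=4pt}
\setlist[itemize]{itemsep=4pt}

\def\cA{\mathscr{A}}
\def\cC{\mathscr{C}}
\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}
\def\BC{\mathbb{C}}
\def\BP{\mathbb{P}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\add{\operatorname{add}}
\def\Db{\mathscr{D}^{\operatorname{b}}}
\def\dual{\operatorname{D}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Gr{\operatorname{Gr}}
\def\HH{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\Image{\operatorname{Im}}
\def\ind{\operatorname{index}}
\def\Ker{\operatorname{Ker}}
\def\Kzero{\operatorname{K}_0}
\def\Ksp{\operatorname{K}_0^{\operatorname{sp}}}
\def\midd{\operatorname{mid}}
\def\modu{\operatorname{mod}}
\def\rad{\operatorname{rad}}
\def\tr{\operatorname{tr}}
\def\wt{\operatorname{wt}}

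\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{IntroDefinition}[IntroTheorem]{Definition}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Higher cluster characters]{Cluster characters in higher homological algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A cluster character turns the objects of a $2$-Calabi--Yau triangulated category into Laurent polynomials, and turns exchange triangles into exchange relations.

\medskip
\noindent
The higher dimensional cluster categories of Oppermann and Thomas are $(d+2)$-angulated.  They carry tropical exchange relations, but for $d \geqslant 2$ it has been an open problem to find cluster characters for them.

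\medskip
\noindent
This paper constructs such characters for every $d$.  The middle of a $(d+2)$-angle is a complex, and we attach a Laurent polynomial to it by means of J\o rgensen's index and a quiver Grassmannian defined in the derived category.  We prove the exchange relation and, for algebraic categories, a multiplication formula for arbitrary pairs of objects.

\medskip
\noindent
For odd $d$, the leading terms of the characters are J\o rgensen's tropical friezes.  In type $A$, each triangulation of an even dimensional cyclic polytope yields Laurent polynomials with positive coefficients and a frieze of positive integers.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

This paper concerns the passage from categories to Laurent polynomials in cluster theory.  We begin by recalling the objects involved.
\begin{itemize}

  \item  Cluster characters are maps from $2$-Calabi--Yau triangulated categories to commutative rings.  The first was found by Caldero and Chapoton \cite{CC}, and the general notion and construction are due to Palu \cite{P1}.  See Section \ref{subsec:classic}.

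  \item  Higher dimensional cluster categories were introduced by Oppermann and Thomas \cite[sec.\ 5]{OT}.  They are $(d+2)$-angulated in the sense of \cite{GKO}.  In type $A$, their cluster tilting objects are the triangulations of a $2d$-dimensional cyclic polytope.

  \item  Tropical friezes are integer valued maps which satisfy the tropical form of the exchange relation.  They were defined by Guo \cite{G} for $d=1$ and by J\o rgensen \cite{J} for general $d$.  See Section \ref{subsec:index}.

\end{itemize}
For $d \geqslant 2$, the tropical side of the theory has been developed without a non-tropical counterpart.  Oppermann and Thomas found tropical exchange relations and asked what the corresponding cluster variables might be \cite[sec.\ 1.4]{OT}.  J\o rgensen constructed tropical friezes and recorded that neither higher cluster characters nor higher cluster algebras were known \cite[sec.\ 0]{J}.  Since then, tropical duality has been established by Reid \cite{R}, and tropical coefficient dynamics by Oppermann and Thomas \cite{OT2}.  Higher homological algebra is used to study a modified Caldero--Chapoton map in \cite{JS}, but that map is defined on a $2$-Calabi--Yau triangulated category.  The higher friezes of McMahon \cite{Mc} are a different notion from the ones considered here.

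We will construct cluster characters on $(d+2)$-angulated categories, prove their multiplication formulas, and show that the tropical friezes constructed in \cite{J} are their leading terms.  The ground field is $\BC$ throughout.

\subsection{Background: Cluster characters on triangulated categories}
\label{subsec:classic}

Let $\cC$ be a $\Hom$-finite $2$-Calabi--Yau triangulated category.  If $\dim \cC(s,\Sigma s') = 1$, then there are non-split triangles $s' \rightarrow x \rightarrow s \rightarrow \Sigma s'$ and $s \rightarrow y \rightarrow s' \rightarrow \Sigma s$.  A cluster character is a map $X$ on isomorphism classes of objects which sends direct sums to products and satisfies the {\em exchange relation}
\begin{equation}
\label{equ:classic}
  X(s)X(s') = X(x) + X(y).
\end{equation}
Each cluster tilting object gives such a map, by a formula involving the index and Euler characteristics of quiver Grassmannians \cite{CC,CK2,P1}.  There are also formulas for $X(s)X(s')$ when $\cC(s,\Sigma s')$ has arbitrary dimension, see \cite{CK1,P2,KPQ}.

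\subsection{Background: The index and tropical friezes}
\label{subsec:index}

Let $\cS$ be a $2d$-Calabi--Yau $(d+2)$-angulated category with an Oppermann--Thomas cluster tilting object $t$.  As in \cite{J}, we take $\cS$ to be standard, so it sits inside a triangulated category $\cC$.  The precise assumptions are in Setup \ref{set:blanket}; they hold for the higher dimensional cluster categories of \cite{OT}.  Write $\cT = \add(t)$, $\Gamma = \End(t)$, and $F = \cS(t,-) : \cS \rightarrow \modu(\Gamma)$.

Each $s \in \cS$ occurs in a $(d+2)$-angle $t_d \rightarrow \cdots \rightarrow t_0 \rightarrow s \rightarrow \Sigma^d t_d$ with $t_i \in \cT$.  Its {\em index} is the element $\ind(s) = \sum_i (-1)^i [t_i]$ of the split Grothendieck group $\Ksp(\cT)$, see \cite[def.\ B]{J}.  Consider $(d+2)$-angles
\begin{align}
\label{equ:angle1}
  & s' \rightarrow x_d \rightarrow \cdots \rightarrow x_1 \rightarrow s \xrightarrow{\gamma} \Sigma^d s', \\
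\label{equ:angle2}
  & s \rightarrow y_d \rightarrow \cdots \rightarrow y_1 \rightarrow s' \xrightarrow{\eta} \Sigma^d s.
\end{align}
By \cite[thm.\ C]{J} there is a homomorphism $\theta : \Kzero(\modu \Gamma) \rightarrow \Ksp(\cT)$ such that every $(d+2)$-angle \eqref{equ:angle1} satisfies
\begin{equation}
\label{equ:additivity}
  \ind(s) + \sum_{i=1}^d (-1)^i \ind(x_i) + (-1)^{d+1}\ind(s') = \theta[\Image F\gamma].
\end{equation}

We call \eqref{equ:angle1} and \eqref{equ:angle2} {\em exchange angles} if $\dim \cS(s,\Sigma^d s') = 1$ and $\gamma,\eta \neq 0$.  For odd $d$, a {\em tropical frieze} is an additive map $f$ from isomorphism classes of objects to $\BZ$ with
\begin{equation}
\label{equ:tropical}
  f(s) + f(s') = \max \Big\{ \sum_{i=1}^d (-1)^{i+1} f(x_i), \sum_{i=1}^d (-1)^{i+1} f(y_i) \Big\}
\end{equation}
for all exchange angles with $s,s'$ indecomposable.  By \cite[thm.\ D]{J}, the map $\varphi \circ \ind$ is a tropical frieze whenever $\varphi : \Ksp(\cT) \rightarrow \BZ$ is a homomorphism with $\varphi\theta[M] \geqslant 0$ for all $M \in \modu(\Gamma)$.

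\subsection{Cluster characters on $(d+2)$-angulated categories}
\label{subsec:definition}

The literal lift of Equation \eqref{equ:tropical} is
\begin{equation}
\label{equ:literal}
  X(s)X(s') = \prod_{i=1}^d X(x_i)^{(-1)^{i+1}} + \prod_{i=1}^d X(y_i)^{(-1)^{i+1}}.
\end{equation}
This cannot be the right relation.  Already in the example of \cite[sec.\ 7]{J}, it has no solution which sends a cluster to independent variables, see Proposition \ref{pro:obstructions}(i).  The trouble is that \eqref{equ:literal} forgets the morphisms between the $x_i$.  The higher analogue of the object $x$ in Equation \eqref{equ:classic} is the complex $x_{\bullet} = (x_d \rightarrow \cdots \rightarrow x_1)$, and a character should be evaluated on this complex.

\begin{IntroDefinition}
\label{def:character}
A {\em segment} in $\cS$ is a complex $c = (c_d \rightarrow \cdots \rightarrow c_1)$ such that $\cS(s,c)$ is exact at the positions $d-1, \ldots, 2$ for each $s \in \cS$.  An object $s$ is viewed as the segment $0 \rightarrow \cdots \rightarrow 0 \rightarrow s$.

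Let $R$ be a commutative ring with an involution $\dagger$, which is the identity if $d$ is odd.  A {\em cluster character on $\cS$} is a map $X$ from homotopy equivalence classes of segments to $R$ such that
\[
  X(0) = 1, \quad X(c \oplus c') = X(c)X(c'), \quad X(s \rightarrow 0 \rightarrow \cdots \rightarrow 0) = X(s)^{\dagger},
\]
and such that all exchange angles \eqref{equ:angle1}, \eqref{equ:angle2} satisfy
\begin{equation}
\label{equ:exchange}
  X(s)X(s')^{\dagger} = X(x_{\bullet}) + X(y_{\bullet})^{\dagger}.
\end{equation}
\end{IntroDefinition}

For $d=1$, segments are objects and Equation \eqref{equ:exchange} is Equation \eqref{equ:classic}.

\subsection{The higher Caldero--Chapoton map}
\label{subsec:results}

Let $R$ be the group ring of $\Ksp(\cT)$ over $\BZ$, with basis elements $z^g$.  It is a ring of Laurent polynomials.  Define $(z^g)^{\dagger} = z^{(-1)^{d+1}g}$.

\begin{IntroDefinition}
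\label{def:X}
Let $c$ be a segment.  View $Fc$ as an object of $\Db(\modu \Gamma)$ with $Fc_i$ in homological degree $i-1$.  The {\em quiver Grassmannian} $\Gr(Fc)$ is the set of graded submodules $N \subseteq \HH_*(Fc)$ for which some morphism $\widetilde{N} \rightarrow Fc$ in $\Db(\modu \Gamma)$ is injective on homology with image $N$.  The {\em weight} of $N$ is
\[
  \wt(N) = \sum_{i=1}^d (-1)^{i+1} \ind(c_i) - \sum_j (-1)^j \theta\big[ \HH_j(Fc)/N_j \big].
\]
Writing $\chi$ for the Euler characteristic, the {\em higher Caldero--Chapoton map} is
\[
\tag*{$\Box$}
  X(c) = \sum_{g \in \Ksp(\cT)} \chi\big( \{\, N \in \Gr(Fc) \mid \wt(N) = g \,\} \big)\, z^g.
\]
\end{IntroDefinition}

The sets in the formula are constructible by Section \ref{sec:Gr}.  For $d=1$ this is Palu's character.  Our main result is the following.

\begin{IntroTheorem}[=Theorem \ref{thm:character}]
\label{thm:character_intro}
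For each $d \geqslant 1$, the map $X$ is a cluster character on $\cS$.  It sends the indecomposable objects of $\Sigma^d \cT$ to variables $z_1, \ldots, z_n$ with $R = \BZ[z_1^{\pm 1}, \ldots, z_n^{\pm 1}]$.
\end{IntroTheorem}

There is also a formula for the product of two arbitrary objects.  Write $\midd \gamma$ for the segment $x_{\bullet}$ in a $(d+2)$-angle \eqref{equ:angle1}.  The next theorem generalises the formulas of Caldero--Keller \cite{CK1} and Palu \cite{P2}, and we will prove it in the refined form which is due to Keller, Plamondon, and Qin \cite{KPQ} for $d=1$.

\begin{IntroTheorem}[see Theorem \ref{thm:general}]
\label{thm:general_intro}
Assume that $\cC$ is algebraic, as it is for the higher dimensional cluster categories.  For all $s,s' \in \cS$,
\[
  \dim \cS(s,\Sigma^d s') \cdot X(s)X(s')^{\dagger}
  = \int_{\BP\cS(s,\Sigma^d s')} \!\! X(\midd \gamma)\, d\chi
  + \int_{\BP\cS(s',\Sigma^d s)} \!\! X(\midd \eta)^{\dagger}\, d\chi.
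\]
\end{IntroTheorem}

Both theorems come from a duality.  Submodules $U \subseteq Fs$ and $V \subseteq Fs'$ determine a subset $W(U,V) \subseteq \cS(s,\Sigma^d s')$ through the vanishing of a class in $\Ext_{\Gamma}^d(U,Fs'/V)$.  We will show that $W(U,V)$ is a linear subspace, and that its annihilator under Serre duality is precisely $W(V,U)$; see Theorem \ref{thm:duality}.  For $d=1$, dualities of this kind underlie \cite{CK2,GLS,P1}, where the middle term of a triangle is available.  For general $d$ we use instead a cell decomposition of $s$ adapted to $U$.

The character $X$ lifts the tropical theory in the following sense.  For a homomorphism $\varphi : \Ksp(\cT) \rightarrow \BZ$, set $X^{\varphi}(c) = \max \{\, \varphi(\wt N) \mid N \in \Gr(Fc) \,\}$.

\begin{IntroTheorem}[see Theorem \ref{thm:tropical}]
\label{thm:tropical_intro}
Let $d$ be odd.  Exchange angles satisfy
\[
  X^{\varphi}(s) + X^{\varphi}(s') = \max\{ X^{\varphi}(x_{\bullet}), X^{\varphi}(y_{\bullet}) \}
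\]
for every $\varphi$.  If $\varphi\theta[M] \geqslant 0$ for all $M$, then this is Equation \eqref{equ:tropical} for the tropical frieze $\varphi \circ \ind$.
\end{IntroTheorem}

In type $A$ we obtain a higher dimensional version of Conway and Coxeter's construction of friezes from triangulated polygons \cite{CoCo}.

\begin{IntroTheorem}[see Theorem \ref{thm:polytope}]
\label{thm:polytope_intro}
A triangulation $T$ of the cyclic polytope $C(m,2d)$ assigns to each internal $d$-simplex $A$ a Laurent polynomial with positive coefficients.  It is a sum over the order ideals of the poset of $d$-simplices of $T$ which intertwine $A$.  Both terms of each exchange relation have positive coefficients.  Setting the variables equal to $1$ gives positive integers, and the integer at $A$ is $1$ if and only if $A \in T$.
\end{IntroTheorem}

\subsection{The scope of the results}

For $d \geqslant 2$, the value of a character on a segment is not determined by its values on the terms, so Definition \ref{def:character} is less restrictive than it is for $d=1$.  The substance of Theorem \ref{thm:character_intro} is that the exchange relation is satisfied by one explicit formula, which sees a segment only through its index and its image in $\Db(\modu \Gamma)$.

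We do not construct a higher cluster algebra which is independent of $t$, and that half of the problem in \cite{J} remains open.  Proposition \ref{pro:obstructions} shows that two features of the case $d=1$ must be given up: Equation \eqref{equ:literal} fails, and no single assignment of Laurent polynomials in a cluster has all tropical friezes as its tropicalisations.

Section \ref{sec:prelim} fixes the setup.  Section \ref{sec:Gr} studies quiver Grassmannians of complexes, and Section \ref{sec:X} computes $X$ on the middle of a $(d+2)$-angle.  Section \ref{sec:skeleta} introduces skeleta, which are used in Section \ref{sec:duality} to prove the duality.  Section \ref{sec:multiplication} proves Theorems \ref{thm:character_intro} and \ref{thm:general_intro}, and Section \ref{sec:friezes} proves Theorems \ref{thm:tropical_intro} and \ref{thm:polytope_intro}.  Section \ref{sec:example} works out an example.

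\section{Preliminaries}
\label{sec:prelim}

This section states our assumptions and the facts we need from the literature.

\begin{Setup}
\label{set:blanket}
The following data are fixed from now on.
\begin{itemize}

  \item  $d \geqslant 1$ is an integer, and $\cC$ is a $\BC$-linear $\Hom$-finite triangulated category with split idempotents.

  \item  $\cS \subseteq \cC$ is a $d$-cluster tilting subcategory with $\Sigma^d \cS = \cS$.

  \item  There are natural isomorphisms $\cS(a,b) \cong \dual\!\cS(b,\Sigma^{2d}a)$ for $a,b \in \cS$, where $\dual = \Hom_{\BC}(-,\BC)$.

  \item  $t \in \cS$ is a $2d$-cluster tilting object of $\cC$, and $\cT = \add(t)$, $\Gamma = \End_{\cC}(t)$.

  \item  $F_j = \cC(\Sigma^j t,-) : \cC \rightarrow \modu(\Gamma)$ and $F = F_0$.  We identify $F_{j+1}\Sigma$ with $F_j$.
  \hfill $\Box$

\end{itemize}
\end{Setup}

Apart from the choice of ground field, these are the assumptions of \cite[thm.\ D]{J}.  They hold for each Oppermann--Thomas cluster tilting object of a higher dimensional cluster category by \cite[thms.\ 5.2, 5.25, and 5.26]{OT}.

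Let $*$ be the usual associative operation of forming extensions between classes of objects, and write $\cT_{[a,b]} = \Sigma^a \cT * \cdots * \Sigma^b \cT$.  The cluster tilting conditions give
\begin{align}
\label{equ:vanishing_S}
  & \cC(\cS,\Sigma^j \cS) = 0 && \mbox{unless $d$ divides $j$,} \\
\label{equ:vanishing_T}
  & \cC(\cT_{[a,b]},\cT_{[a',b']}) = 0 && \mbox{if $b < a'$ and $b' < a+2d$.}
\end{align}
By \cite[thm.\ 3.1]{IY} we have $\cC = \cT_{[0,2d-1]}$, and applying $\Sigma$ gives
\begin{equation}
\label{equ:IY}
  \cC = \cT_{[1,d]} * \cT_{[d+1,2d]}.
\end{equation}
If $t' \in \cT$, then $Ft'$ is projective and $F$ induces a bijection $\cC(t',c) \rightarrow \Hom_{\Gamma}(Ft',Fc)$ for each $c \in \cC$.

\begin{Lemma}
\label{lem:high_cells}
If $r,r' \in \cC$ are annihilated by $F_1, \ldots, F_d$, then $\cC(r,\Sigma^d r') = 0$.
\end{Lemma}

\begin{proof}
We have $\cC(\cT_{[1,d]},r) = 0$, so \eqref{equ:IY} shows that $r$ is a direct summand of an object of $\cT_{[d+1,2d]}$.  Likewise, $\Sigma^d r'$ is a direct summand of an object of $\cT_{[2d+1,3d]}$.  Now use \eqref{equ:vanishing_T}.
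\end{proof}

By \cite[thm.\ 1]{GKO}, the category $\cS$ is $(d+2)$-angulated.  A sequence \eqref{equ:angle1} in $\cS$ is a $(d+2)$-angle when it is spliced from triangles
\begin{equation}
\label{equ:tower}
  v_j \rightarrow x_j \rightarrow v_{j-1} \xrightarrow{\delta_j} \Sigma v_j
  \quad (1 \leqslant j \leqslant d)
\end{equation}
in $\cC$ with $v_0 = s$, $v_d = s'$, and $\gamma = \Sigma^{d-1}\delta_d \circ \cdots \circ \Sigma\delta_2 \circ \delta_1$.  Each $\gamma \in \cS(s,\Sigma^d s')$ occurs in a $(d+2)$-angle.  Representable functors on $\cS$ send $(d+2)$-angles to long exact sequences \cite[prop.\ 2.5]{GKO}.  Hence $x_{\bullet}$ is a segment, and there is an exact sequence
\begin{equation}
\label{equ:long}
  F_d s \xrightarrow{F_d\gamma} Fs' \rightarrow Fx_d \rightarrow \cdots \rightarrow Fx_1 \rightarrow Fs \xrightarrow{F\gamma} F\Sigma^d s'.
\end{equation}

Let $Y$ be a constructible subset of a complex variety.  A function $h$ from $Y$ to an abelian group is {\em constructible} if it has finitely many values and constructible fibres.  Then $\int_Y h\,d\chi = \sum_a \chi(h^{-1}a)\,a$, where $\chi$ is the Euler characteristic with compact support.  This integral is additive in $Y$ and satisfies Fubini's theorem: integration along the fibres of a morphism produces a constructible function with the same total integral \cite[prop.\ 1]{M}.  An affine space has $\chi = 1$, and $\chi(\BP E) = \dim E$ for a vector space $E$.  If $Y$ is stable under an algebraic action of $\BC^*$, then $Y$ and its set of fixed points have the same Euler characteristic \cite{BB}.

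\section{Quiver Grassmannians of complexes}
\label{sec:Gr}

This section shows that Definition \ref{def:X} makes sense and establishes the formal properties of $X$.

For $K \in \modu(\Gamma)$, let $\Gr(K)$ be the projective variety of all submodules of $K$.  This agrees with Definition \ref{def:X} when $K$ is viewed as a complex.  Given $\xi \in \Ext_{\Gamma}^d(K,C)$ and submodules $U \subseteq K$ and $V \subseteq C$, let $\xi_{U,V}$ be the image of $\xi$ in $\Ext_{\Gamma}^d(U,C/V)$, and set
\[
  Z(\xi) = \{\, (U,V) \in \Gr(K) \times \Gr(C) \mid \xi_{U,V} = 0 \,\}.
\]

\begin{Lemma}
\label{lem:constructible}
The set $Z(\xi)$ is constructible.
\end{Lemma}

\begin{proof}
The bar resolution computes $\Ext_{\Gamma}^*(U,C/V)$, naturally in both variables, by a complex with terms $\Hom_{\BC}(U \otimes \Gamma^{\otimes j},C/V)$.  As $(U,V)$ varies, these form a complex of vector bundles on $\Gr(K) \times \Gr(C)$.  A cocycle representing $\xi$ gives a section of the $d$th bundle.  The set $Z(\xi)$ is the locus where this section lies in the image of the differential.  Locally, this says that two matrices of regular functions have equal rank, which is a constructible condition.
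\end{proof}

Part (ii) of the next lemma is due to Caldero and Chapoton \cite[sec.\ 3]{CC}.

\begin{Lemma}
\label{lem:Gr}
Let $0 \rightarrow C \rightarrow M_d \rightarrow \cdots \rightarrow M_1 \rightarrow K \rightarrow 0$ be an exact sequence in $\modu(\Gamma)$ with class $\xi \in \Ext_{\Gamma}^d(K,C)$.  Let $M$ be the complex $M_d \rightarrow \cdots \rightarrow M_1$, and define $\Gr(M)$ as in Definition \ref{def:X}.
\begin{enumerate}

  \item  If $d \geqslant 2$, so that $\HH_0(M) = K$ and $\HH_{d-1}(M) = C$, then $\Gr(M) = Z(\xi)$.

  \item  If $d = 1$, then $N \mapsto \big( (N+C)/C, N \cap C \big)$ maps $\Gr(M)$ onto $Z(\xi)$.  It is a morphism on each stratum where $\dim (N \cap C)$ is constant, and its fibres are affine spaces.

\end{enumerate}
\end{Lemma}

\begin{proof}
(i):  Truncation gives a triangle $C[d-1] \rightarrow M \rightarrow K \xrightarrow{\pm\xi} C[d]$.  The condition $\xi_{U,V} = 0$ says that the composition $U \rightarrow K \rightarrow C[d]$ factors through $V[d] \rightarrow C[d]$.

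Suppose that $\widetilde{N} \rightarrow M$ is injective on homology with image $(U,V)$.  Then $\widetilde{N}$ has a truncation triangle $V[d-1] \rightarrow \widetilde{N} \rightarrow U \rightarrow V[d]$, and functoriality of truncation provides the factorisation.  Conversely, a factorisation $U \rightarrow V[d]$ can be completed to a triangle of this form.  The inclusions of $U$ and $V$ then extend to a morphism of triangles, whose component $\widetilde{N} \rightarrow M$ induces these inclusions on homology.

(ii):  The submodules in the fibre over $(U,V)$ correspond to the splittings of the extension $\xi_{U,V}$.  Splittings exist if and only if $\xi_{U,V} = 0$, and then they form an affine space under $\Hom_{\Gamma}(U,C/V)$.  Sums and intersections of subspaces vary algebraically as long as their dimensions are constant.
\end{proof}

If $c$ is a segment and $d \geqslant 2$, then $Fc$ has homology only in degrees $0$ and $d-1$.  Hence $\Gr(Fc)$ is constructible by the two lemmas.  The weight is locally constant on it, so $X(c)$ is defined and
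\[
  X(c) = \int_{\Gr(Fc)} z^{\wt(N)}\, d\chi.
\]
Write $\ind(c) = \sum_i (-1)^{i+1}\ind(c_i)$.

\begin{Proposition}
\label{pro:formal}
\begin{enumerate}

  \item  $X$ is constant on homotopy equivalence classes of segments.

  \item  $X(c \oplus c') = X(c)X(c')$.

  \item  $X(s \rightarrow 0 \rightarrow \cdots \rightarrow 0) = X(s)^{\dagger}$ for $s \in \cS$.

  \item  If $Fc = 0$, then $X(c) = z^{\ind(c)}$.  In particular, $X(0) = 1$, and $X(\Sigma^d t') = z^{(-1)^d[t']}$ for $t' \in \cT$.

\end{enumerate}
\end{Proposition}

\begin{proof}
(i):  Homotopy equivalent bounded complexes have the same alternating sum of terms in $\Ksp(\cS)$, hence the same index.  Their images under $F$ are isomorphic in $\Db(\modu \Gamma)$.

(ii):  We use a torus action, as is done for modules in \cite[sec.\ 3]{DWZ}.  Let $\BC^*$ act on $Fc \oplus Fc'$ by scaling the second summand.  The induced action on $\Gr(Fc \oplus Fc')$ preserves weights.  A graded submodule is fixed if and only if it has the form $N \oplus N'$.  Such a submodule lies in $\Gr(Fc \oplus Fc')$ if and only if $N \in \Gr(Fc)$ and $N' \in \Gr(Fc')$.  This is clear for $d=1$, and it follows from Lemma \ref{lem:Gr}(i) for $d \geqslant 2$ because the extension class of a direct sum is block diagonal.  Finally, $\wt(N \oplus N') = \wt(N) + \wt(N')$.

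(iii):  Moving $s$ from position $1$ to position $d$ leaves the Grassmannian unchanged and multiplies each weight by $(-1)^{d+1}$.

(iv):  If $Fc = 0$, then $\Gr(Fc)$ is a point.  We have $F\Sigma^d t' = 0$ by \eqref{equ:vanishing_T}, and the trivial $(d+2)$-angle $t' \rightarrow 0 \rightarrow \cdots \rightarrow 0 \rightarrow \Sigma^d t' \rightarrow \Sigma^d t'$ shows $\ind(\Sigma^d t') = (-1)^d[t']$.
\end{proof}

\section{The value of $X$ on the middle of a $(d+2)$-angle}
\label{sec:X}

This section expresses $X(x_{\bullet})$ in terms of the two ends of the $(d+2)$-angle \eqref{equ:angle1}.

\begin{Definition}
\label{def:compatible}
Given a $(d+2)$-angle \eqref{equ:angle1}, set $K = \Ker F\gamma \subseteq Fs$ and $I = \Image F_d\gamma \subseteq Fs'$.  By \eqref{equ:long} there is an exact sequence
\begin{equation}
\label{equ:xi}
  0 \rightarrow Fs'/I \rightarrow Fx_d \rightarrow \cdots \rightarrow Fx_1 \rightarrow K \rightarrow 0.
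\end{equation}
Let $\xi$ be its class.  A pair $(U,V) \in \Gr(Fs) \times \Gr(Fs')$ is {\em compatible} with the $(d+2)$-angle if $U \subseteq K$, $I \subseteq V$, and the image of $\xi$ in $\Ext_{\Gamma}^d(U,Fs'/V)$ is zero.
\hfill $\Box$
\end{Definition}

Note that $\wt(U) = \ind(s) - \theta[Fs/U]$, and similarly for $V$.  Set
\[
  \wt(U,V) = \wt(U) + (-1)^{d+1}\wt(V),
\]
so that
\begin{equation}
\label{equ:product}
  X(s)X(s')^{\dagger} = \int_{\Gr(Fs) \times \Gr(Fs')} z^{\wt(U,V)}\, d\chi
  \quad \mbox{and} \quad
  \big( z^{\wt(V,U)} \big)^{\dagger} = z^{\wt(U,V)}.
\end{equation}

\begin{Proposition}
\label{pro:middle}
Let $Z$ be the set of pairs which are compatible with the $(d+2)$-angle \eqref{equ:angle1}.  Then $Z$ is constructible, there is a weight preserving surjection $\Gr(Fx_{\bullet}) \rightarrow Z$, and
\[
  X(x_{\bullet}) = \int_Z z^{\wt(U,V)}\, d\chi.
\]
\end{Proposition}

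\begin{proof}
The map $(U,V) \mapsto (U,V/I)$ identifies $Z$ with $Z(\xi)$, which is constructible.  Lemma \ref{lem:Gr} applied to \eqref{equ:xi} gives a surjection $\Gr(Fx_{\bullet}) \rightarrow Z$ whose fibres are points or affine spaces.  If it sends $N$ to $(U,V)$, then in both cases of that lemma,
\[
  \wt(N) = \ind(x_{\bullet}) - \theta[K/U] - (-1)^{d+1}\theta[Fs'/V].
\]
Since $\Image F\gamma \cong Fs/K$, Equation \eqref{equ:additivity} reads
\[
  \ind(x_{\bullet}) = \ind(s) + (-1)^{d+1}\ind(s') - \theta[Fs/K].
\]
Substituting this and using $[Fs/K] + [K/U] = [Fs/U]$ gives $\wt(N) = \wt(U,V)$.  The formula now follows from Fubini's theorem.
\end{proof}

\section{Skeleta}
\label{sec:skeleta}

This section translates compatibility into a factorisation property in $\cC$.  We think of the objects of $\Sigma^j \cT$ as $j$-cells.  The following definition describes the $d$-skeleton of a cell decomposition of $s$ whose $0$-cells generate $U$.

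\begin{Definition}
\label{def:skeleton}
Let $s \in \cS$ and $U \in \Gr(Fs)$.  A {\em skeleton of $(s,U)$} is a diagram $t_U \xrightarrow{i} w \xrightarrow{p} s$ in $\cC$ with the following properties.
\begin{enumerate}

  \item  $t_U \in \cT$ and $\Image F(pi) = U$.

  \item  The cone of $i$ is in $\cT_{[1,d]}$.

  \item  The cone of $p$ is annihilated by $F_1, \ldots, F_d$.  Equivalently, $F_jp$ is injective for $0 \leqslant j \leqslant d-1$ and surjective for $1 \leqslant j \leqslant d$.
  \hfill $\Box$

\end{enumerate}
\end{Definition}

\begin{Lemma}
\label{lem:existence}
Each pair $(s,U)$ has a skeleton.  It can be chosen with $t_U = t^{a_0}$ and with the cone of $i$ in $\{\Sigma t^{a_1}\} * \cdots * \{\Sigma^d t^{a_d}\}$, where the integers $a_j$ are bounded independently of $U$.
\end{Lemma}

\begin{proof}
A basis of $U \subseteq \cC(t,s)$ defines a morphism $f : t^{a_0} \rightarrow s$ with $\Image Ff = U$.  Let $r_1$ be its cone.  For $j = 1, \ldots, d$ in turn, let $\Sigma^j t^{a_j} \rightarrow r_j$ be given by a basis of $F_jr_j$, and let $r_{j+1}$ be its cone.  For $1 \leqslant \ell \leqslant j$ we have $F_{\ell}\Sigma^{j+1}t = 0$ by \eqref{equ:vanishing_T}, so there is an exact sequence
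\[
  F_{\ell}\Sigma^j t^{a_j} \rightarrow F_{\ell}r_j \rightarrow F_{\ell}r_{j+1} \rightarrow 0.
\]
The first map is surjective for $\ell = j$.  By induction, $F_{\ell}r_{j+1} = 0$ for $1 \leqslant \ell \leqslant j$.

Complete the composition $s \rightarrow r_1 \rightarrow \cdots \rightarrow r_{d+1}$ to a triangle $w \xrightarrow{p} s \rightarrow r_{d+1} \rightarrow \Sigma w$.  By the octahedral axiom, $f = pi$ for a morphism $i$ whose cone is in $\{\Sigma t^{a_1}\} * \cdots * \{\Sigma^d t^{a_d}\}$.  This is a skeleton.

Finally, $a_0 \leqslant \dim Fs$.  Since $r_j \in \{s\} * \{\Sigma t^{a_0}\} * \cdots * \{\Sigma^j t^{a_{j-1}}\}$, we also have
\[
  a_j \leqslant \dim F_js + \sum_{\ell < j} a_{\ell} \dim F_j\Sigma^{\ell+1}t,
\]
and this bounds the $a_j$ recursively.
\end{proof}

Fix a skeleton of $(s,U)$.  Since $w \in \cT_{[0,d]}$, there are triangles
\begin{equation}
\label{equ:resolution}
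  u_j \rightarrow t_{j-1} \rightarrow u_{j-1} \xrightarrow{\omega_j} \Sigma u_j
  \quad (1 \leqslant j \leqslant d)
\end{equation}
with $u_0 = w$, $t_{j-1} \in \cT$, and $u_j \in \cT_{[0,d-j]}$.  Write $t_d = u_d \in \cT$, let $\partial : t_d \rightarrow t_{d-1}$ be the first morphism of the last triangle, and set
\[
  \omega = \Sigma^{d-1}\omega_d \circ \cdots \circ \Sigma\omega_2 \circ \omega_1 : w \rightarrow \Sigma^d t_d.
\]

\begin{Lemma}
\label{lem:resolution}
\begin{enumerate}

  \item  $Fp$ identifies $Fw$ with $U$, and there is an exact sequence
\[
  F_dw \xrightarrow{F_d\omega} Ft_d \xrightarrow{F\partial} Ft_{d-1} \rightarrow \cdots \rightarrow Ft_0 \rightarrow U \rightarrow 0.
\]

  \item  A morphism $\mu : t_d \rightarrow s'$ with $s' \in \cS$ satisfies $\Sigma^d\mu \circ \omega = 0$ if and only if it factors through $\partial$.

  \item  Each morphism $w \rightarrow \Sigma^d t'$ with $t' \in \cT$ factors through $\omega$.

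\end{enumerate}
\end{Lemma}

\begin{proof}
(i):  The functor $F$ vanishes on $\cT_{[1,d]}$.  Hence $Fi$ is surjective, so the injection $Fp$ has image $U$.  For the same reason, each map $Ft_{j-1} \rightarrow Fu_{j-1}$ is surjective.

The kernel of $Fu_j \rightarrow Ft_{j-1}$ is the image of $F_1\omega_j : F_1u_{j-1} \rightarrow Fu_j$.  By \eqref{equ:vanishing_S}, the functors $F_1, \ldots, F_{d-1}$ vanish on $\cT$.  Therefore all the maps
\[
  F_jw \rightarrow F_{j-1}u_1 \rightarrow \cdots \rightarrow F_1u_{j-1}
\]
induced by $\omega_1, \ldots, \omega_{j-1}$ are surjective.  If $1 \leqslant j < d$, then $F_jw \cong F_js = 0$, so $Fu_j \rightarrow Ft_{j-1}$ is injective.  If $j = d$, then we get $\Ker F\partial = \Image F_d\omega$.  Splicing gives the sequence.

(ii) and (iii):  For $s' \in \cS$ and $1 \leqslant j \leqslant d$, there is an exact sequence
\begin{multline*}
  \cC(t_{j-1},\Sigma^{d-j}s') \rightarrow \cC(u_j,\Sigma^{d-j}s') \\
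  \xrightarrow{e_j} \cC(u_{j-1},\Sigma^{d-j+1}s') \rightarrow \cC(t_{j-1},\Sigma^{d-j+1}s')
\end{multline*}
with $e_j(\mu) = \Sigma\mu \circ \omega_j$.  The composition $e_1 \cdots e_d$ is $\mu \mapsto \Sigma^d\mu \circ \omega$.  For $j < d$ the first term is zero by \eqref{equ:vanishing_S}, so $e_j$ is injective.  Thus the composition has the same kernel as $e_d$, which proves (ii).  If $s' \in \cT$, then the last term is zero for all $j$ by \eqref{equ:vanishing_T}, so each $e_j$ is surjective.  This proves (iii).
\end{proof}

\begin{Proposition}
\label{pro:criterion}
Consider a $(d+2)$-angle \eqref{equ:angle1} and a pair $(U,V) \in \Gr(Fs) \times \Gr(Fs')$.  Let $t_U \xrightarrow{i} w \xrightarrow{p} s$ be a skeleton of $(s,U)$, and let $f' : t' \rightarrow s'$ be a morphism with $t' \in \cT$ and $\Image Ff' = V$.

Then $(U,V)$ is compatible with the $(d+2)$-angle if and only if $\gamma p : w \rightarrow \Sigma^d s'$ factors through $\Sigma^d f'$.
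\end{Proposition}

\begin{proof}
Use the notation of Definition \ref{def:compatible}.  Each of the two conditions implies $U \subseteq K$; for the second one, this is because $F\Sigma^d t' = 0$ and $\Image Fp = U$.  So assume $U \subseteq K$.

Starting from $p_0 = p$, we construct morphisms from the triangles \eqref{equ:resolution} to the triangles \eqref{equ:tower}.
\[
  \xymatrix {
    u_j \ar[r] \ar[d]_{p_j} & t_{j-1} \ar[r] \ar[d] & u_{j-1} \ar[r]^{\omega_j} \ar[d]^{p_{j-1}} & \Sigma u_j \ar[d]^{\Sigma p_j} \\
    v_j \ar[r] & x_j \ar[r] & v_{j-1} \ar[r]_{\delta_j} & \Sigma v_j
  }
\]
Given $p_{j-1}$, it suffices to lift the composition $t_{j-1} \rightarrow v_{j-1}$ to $x_j$.  For $j = 1$ this is possible because the image of $Ft_0 \rightarrow Fs$ is $U$, which is contained in $K = \Image(Fx_1 \rightarrow Fs)$.  For $j \geqslant 2$, descending induction on \eqref{equ:tower} gives $\Sigma v_j \in \Sigma\cS * \cdots * \Sigma^{d-j+1}\cS$.  Then $\cC(t_{j-1},\Sigma v_j) = 0$ by \eqref{equ:vanishing_S}, so the lift exists again.

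The right hand squares show
\begin{equation}
\label{equ:gamma_p}
  \gamma p = \Sigma^d p_d \circ \omega.
\end{equation}
Together with Lemma \ref{lem:resolution}(i) and \eqref{equ:long}, we obtain a commutative diagram with exact rows.
\[
  \xymatrix @C=1.3pc {
    F_dw \ar[r] \ar@{->>}[d]_{F_dp} & Ft_d \ar[r]^-{F\partial} \ar[d]^{Fp_d} & Ft_{d-1} \ar[r] \ar[d] & \cdots \ar[r] & Ft_0 \ar[r] \ar[d] & U \ar[r] \ar[d] & 0 \\
    F_ds \ar[r]_{F_d\gamma} & Fs' \ar[r] & Fx_d \ar[r] & \cdots \ar[r] & Fx_1 \ar[r] & K \ar[r] & 0
  }
\]
Since $F_dp$ is surjective, $Fp_d$ maps $\Ker F\partial$ onto $I$.  Let $\psi : Ft_d \rightarrow Fs'/V$ be induced by $Fp_d$.  Then $I \subseteq V$ if and only if $\psi$ vanishes on $\Ker F\partial$.  The complex $Ft_d \rightarrow \cdots \rightarrow Ft_0$ is the beginning of a projective resolution of $U$, so in that case $\psi$ is a cocycle, and the diagram shows that it represents the image of $\xi$ in $\Ext_{\Gamma}^d(U,Fs'/V)$.  Consequently, $(U,V)$ is compatible if and only if $\psi$ factors through $F\partial$.

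Since $Ft_{d-1}$ and $Ft_d$ are projective, this holds if and only if there is $h_0 : t_d \rightarrow t'$ such that $p_d - f'h_0$ factors through $\partial$.  By Lemma \ref{lem:resolution}(ii) and Equation \eqref{equ:gamma_p}, the latter means
\[
  \gamma p = \Sigma^d f' \circ \Sigma^d h_0 \circ \omega.
\]
By Lemma \ref{lem:resolution}(iii), each morphism $w \rightarrow \Sigma^d t'$ has the form $\Sigma^d h_0 \circ \omega$, and the proposition follows.
\end{proof}

The proposition shows that compatibility depends only on $\gamma$, not on the rest of the $(d+2)$-angle, and that it is a linear condition on $\gamma$.

\begin{Definition}
\label{def:W}
For $U \in \Gr(Fs)$ and $V \in \Gr(Fs')$, let $W(U,V) \subseteq \cS(s,\Sigma^d s')$ be the linear subspace of those $\gamma$ with which $(U,V)$ is compatible.
\hfill $\Box$
\end{Definition}

Proposition \ref{pro:middle} and Equation \eqref{equ:product} now give the following formulas for $\gamma \in \cS(s,\Sigma^d s')$ and $\eta \in \cS(s',\Sigma^d s)$, where both integrals are over subsets of $\Gr(Fs) \times \Gr(Fs')$.
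\begin{align}
\label{equ:mid1}
  X(\midd\gamma) & = \int_{\{ (U,V) \,\mid\, \gamma \in W(U,V) \}} z^{\wt(U,V)}\, d\chi, \\
\label{equ:mid2}
  X(\midd\eta)^{\dagger} & = \int_{\{ (U,V) \,\mid\, \eta \in W(V,U) \}} z^{\wt(U,V)}\, d\chi.
\end{align}
In particular, $X(\midd\gamma)$ depends only on the span of $\gamma$.

\section{The duality between $W(U,V)$ and $W(V,U)$}
\label{sec:duality}

This section proves the duality on which the multiplication formulas rest.

For $a \in \cS$, let $\tr_a : \cS(a,\Sigma^{2d}a) \rightarrow \BC$ correspond to the identity of $a$ under the Calabi--Yau isomorphism.  Naturality says that $(f,g) \mapsto \tr_a(gf)$ is a perfect pairing on $\cS(a,b) \times \cS(b,\Sigma^{2d}a)$, and that
\begin{equation}
\label{equ:trace}
  \tr_a(\Sigma^{2d}f \circ g) = \tr_{a'}(gf)
\end{equation}
for morphisms $f : a' \rightarrow a$ and $g : a \rightarrow \Sigma^{2d}a'$ in $\cS$.

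\begin{Lemma}
\label{lem:Serre}
For $a \in \cS$ and $c \in \cC$, the pairing $(f,g) \mapsto \tr_a(gf)$ on $\cC(a,c) \times \cC(c,\Sigma^{2d}a)$ is perfect.
\end{Lemma}

\begin{proof}
The pairing defines a natural transformation $\cC(a,-) \rightarrow \dual\!\cC(-,\Sigma^{2d}a)$ of homological functors on $\cC$.  It is invertible on $\Sigma^j\cT$ for each $j \in \BZ$.  Indeed, $\Sigma^j\cT \subseteq \cS$ if $d$ divides $j$, and otherwise both functors vanish on $\Sigma^j\cT$ by \eqref{equ:vanishing_S}.  By \eqref{equ:IY} and the five lemma, it is invertible on $\cC$.
\end{proof}

For the rest of the section, fix $s,s' \in \cS$, submodules $U \subseteq Fs$ and $V \subseteq Fs'$, and skeleta
\[
  t_U \xrightarrow{i} w \xrightarrow{p} s
  \quad \mbox{and} \quad
  t_V \xrightarrow{i'} w' \xrightarrow{p'} s'.
\]
Proposition \ref{pro:criterion} with $f' = p'i'$ says
\begin{equation}
\label{equ:W}
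  W(U,V) = \{\, \gamma \mid \gamma p = \Sigma^d(p'i') \circ h \mbox{ for some } h : w \rightarrow \Sigma^d t_V \,\}.
\end{equation}
This presents $W(U,V)$ as a preimage.  The next lemma presents it as an image.

\begin{Lemma}
\label{lem:image}
$W(U,V) = \{\, \Sigma^d p' \circ g \mid g : s \rightarrow \Sigma^d w' \mbox{ satisfies } gpi = 0 \,\}$.
\end{Lemma}

\begin{proof}
Suppose $gpi = 0$.  Then $gp : w \rightarrow \Sigma^d w'$ factors through the cone of $i$, which is in $\cT_{[1,d]}$.  The cone of $\Sigma^d i'$ is in $\cT_{[d+1,2d]}$, so \eqref{equ:vanishing_T} shows that $gp$ becomes zero in this cone.  Hence $gp = \Sigma^d i' \circ h$ for some $h$, and $\Sigma^d p' \circ g \in W(U,V)$ by \eqref{equ:W}.

Conversely, suppose $\gamma p = \Sigma^d(p'i') \circ h$.  Let $r$ and $r'$ be the cones of $p$ and $p'$.  There is a morphism of triangles
\[
  \xymatrix @C=2.5pc {
    \Sigma^{-1}r \ar[r] \ar[d] & w \ar[r]^{p} \ar[d]^{\Sigma^d i' \circ h} & s \ar[r]^{q} \ar[d]^{\gamma} & r \ar[d] \\
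    \Sigma^{d-1}r' \ar[r] & \Sigma^d w' \ar[r]_{\Sigma^d p'} & \Sigma^d s' \ar[r] & \Sigma^d r'.
  }
\]
Lemma \ref{lem:high_cells} gives $\cC(r,\Sigma^d r') = 0$, so the outer vertical morphisms are zero.  By the left hand square, $\Sigma^d i' \circ h = g_1p$ for some $g_1 : s \rightarrow \Sigma^d w'$.  Then $(\gamma - \Sigma^d p' \circ g_1)p = 0$, so $\gamma - \Sigma^d p' \circ g_1 = bq$ for some $b : r \rightarrow \Sigma^d s'$.  Using $\cC(r,\Sigma^d r') = 0$ once more, we can write $b = \Sigma^d p' \circ g_2$.

The morphism $g = g_1 + g_2q$ satisfies $\gamma = \Sigma^d p' \circ g$.  Moreover, $gpi = g_1pi = \Sigma^d i' \circ hi$, and this is zero because $hi \in \cC(t_U,\Sigma^d t_V) = 0$.
\end{proof}

\begin{Theorem}
\label{thm:duality}
Under the perfect pairing
\[
  \cS(s,\Sigma^d s') \times \cS(s',\Sigma^d s) \rightarrow \BC,
  \quad
  \langle \gamma,\eta \rangle = \tr_{\Sigma^{-d}s'}(\gamma \circ \Sigma^{-d}\eta),
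\]
we have $W(U,V)^{\perp} = W(V,U)$.
\end{Theorem}

\begin{proof}
Write $f' = p'i'$ and consider the linear maps
\[
  \cC(s,\Sigma^d s') \xrightarrow{\alpha} \cC(w,\Sigma^d s') \xleftarrow{\beta} \cC(w,\Sigma^d t_V)
\]
given by $\alpha(\gamma) = \gamma p$ and $\beta(h) = \Sigma^d f' \circ h$.  Equation \eqref{equ:W} says $W(U,V) = \alpha^{-1}(\Image\beta)$.  By linear algebra, $W(U,V)^{\perp} = \alpha^*(\Ker\beta^*)$, where the stars denote transposes.

Lemma \ref{lem:Serre}, applied with $a = \Sigma^{-d}s'$ and $a = \Sigma^{-d}t_V$, identifies the transposed diagram with
\[
  \cC(\Sigma^{-d}s',s) \xleftarrow{\alpha^*} \cC(\Sigma^{-d}s',w) \xrightarrow{\beta^*} \cC(\Sigma^{-d}t_V,w).
\]
Here $\alpha^*(g) = pg$ by associativity, and $\beta^*(g) = g \circ \Sigma^{-d}f'$ by \eqref{equ:trace}.  Applying $\Sigma^d$ therefore gives
\[
  W(U,V)^{\perp} = \{\, \Sigma^d p \circ g \mid g : s' \rightarrow \Sigma^d w \mbox{ satisfies } gp'i' = 0 \,\}.
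\]
This is $W(V,U)$ by Lemma \ref{lem:image} with the roles of $(s,U)$ and $(s',V)$ interchanged.
\end{proof}

\begin{Remark}
The space $W(Fs,Fs')$ consists of the $\gamma$ with $F\gamma = 0$.  So for exchange angles, the case $U = Fs$, $V = Fs'$ of the theorem says that exactly one of $F\gamma$ and $F\eta$ is zero.  Compare \cite[lem.\ 6.1]{J} and the description of $\cS(s,\Sigma^d s')$ in \cite{JJ}.
\hfill $\Box$
\end{Remark}

\section{Multiplication formulas}
\label{sec:multiplication}

This section proves Theorems \ref{thm:character_intro} and \ref{thm:general_intro}, as well as a formula for Auslander--Reiten $(d+2)$-angles.

\begin{Theorem}
\label{thm:character}
The map $X$ is a cluster character on $\cS$.  It sends the indecomposable objects of $\Sigma^d\cT$ to variables $z_1, \ldots, z_n$ with $R = \BZ[z_1^{\pm 1}, \ldots, z_n^{\pm 1}]$.
\end{Theorem}

\begin{proof}
The indecomposable objects of $\cT$ give a basis of $\Ksp(\cT)$, so Proposition \ref{pro:formal} proves everything except Equation \eqref{equ:exchange}.

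Let \eqref{equ:angle1} and \eqref{equ:angle2} be exchange angles.  The spaces $\cS(s,\Sigma^d s')$ and $\cS(s',\Sigma^d s)$ are lines spanned by $\gamma$ and $\eta$.  By Theorem \ref{thm:duality}, each pair $(U,V)$ satisfies exactly one of the conditions $\gamma \in W(U,V)$ and $\eta \in W(V,U)$.  That is,
\begin{equation}
\label{equ:partition}
  \Gr(Fs) \times \Gr(Fs') = \{\, \gamma \in W(U,V) \,\} \sqcup \{\, \eta \in W(V,U) \,\}.
\end{equation}
Integrate $z^{\wt(U,V)}$ over both sides.  By \eqref{equ:product}, \eqref{equ:mid1}, and \eqref{equ:mid2}, the result is Equation \eqref{equ:exchange}.
\end{proof}

The next result is the higher version of the unimodular rule for friezes.  Its hypothesis is satisfied by Auslander--Reiten $(d+2)$-angles, and there is no restriction on the dimension of $\cS(s,\Sigma^d s')$.  For $d=1$ it is due to \cite{CC} and \cite{DG}.

\begin{Proposition}
\label{pro:AR}
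Consider a $(d+2)$-angle \eqref{equ:angle1} with $s$ indecomposable and $s' = \Sigma^d s$.  Suppose that $\gamma \neq 0$, and that $\gamma b = 0$ for each non-invertible endomorphism $b$ of $s$.  Then
\[
  X(s)X(s')^{\dagger} = X(x_{\bullet}) + 1.
\]
\end{Proposition}

\begin{proof}
The algebra $\cS(s',\Sigma^d s) = \End(s')$ is local with residue field $\BC$, and the hyperplane $\gamma^{\perp}$ is its radical.  By Theorem \ref{thm:duality}, we have $\gamma \notin W(U,V)$ if and only if $W(V,U)$ contains an isomorphism $\eta$.  An isomorphism occurs in a $(d+2)$-angle with $\midd\eta = 0$, and by Definition \ref{def:compatible} it belongs to $W(V,U)$ if and only if $V = 0$ and $U = Fs$.  So the partition \eqref{equ:partition} holds with $\eta$ equal to the identity.  Integrating gives the formula since $X(0) = 1$.
\end{proof}

We say that $\cC$ is {\em algebraic} if it is triangle equivalent, $\BC$-linearly, to the homotopy category of a pretriangulated dg category over $\BC$.  This holds for the Amiot cluster categories which contain the categories of \cite{OT}.  It is used only in the following lemma.

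\begin{Lemma}
\label{lem:incidence}
If $\cC$ is algebraic, then the set of triples $(\gamma,U,V)$ with $\gamma \in W(U,V)$ is constructible in $\cS(s,\Sigma^d s') \times \Gr(Fs) \times \Gr(Fs')$.
\end{Lemma}

\begin{proof}
Let $\cA$ be a strictly unital minimal $A_{\infty}$-model of the full dg subcategory with objects $t,s,s'$.  Its morphism spaces are $\cA^j(a,b) = \cC(a,\Sigma^j b)$, so they are finite dimensional in each degree.  The homotopy category of twisted complexes over $\cA$ embeds as a full triangulated subcategory of $\cC$.  See \cite[secs.\ 3.3 and 7]{K} and \cite{LH} for these facts.

For a tuple $(a_0, \ldots, a_d)$, consider the twisted complexes $w_{\delta} = (\bigoplus_j \Sigma^j t^{a_j},\delta)$ whose differential $\delta$ strictly lowers $j$.  The inclusion $i : t^{a_0} \rightarrow w_{\delta}$ satisfies Definition \ref{def:skeleton}(ii).  An extension of two twisted complexes is the cone of a closed morphism, so the morphism $t_U \rightarrow w$ in each skeleton from Lemma \ref{lem:existence} is isomorphic to such an inclusion.  By that lemma, finitely many tuples suffice for all $U$.

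Set $e = \dim Fs'$.  By Proposition \ref{pro:criterion}, we have $\gamma \in W(U,V)$ if and only if, for one of these tuples, there exist a differential $\delta$ and closed morphisms of degree zero
\[
  p : w_{\delta} \rightarrow s, \quad f' : t^e \rightarrow s', \quad h : w_{\delta} \rightarrow \Sigma^d t^e
\]
with the following properties: $\Image F(pi) = U$ and $\Image Ff' = V$; the maps $F_jp$ are injective and surjective as in Definition \ref{def:skeleton}(iii); and $\gamma p - \Sigma^d f' \circ h$ is a coboundary.

For a fixed tuple, the morphism complexes involved have fixed finite dimensional terms.  Their differentials and compositions, and the Maurer--Cartan equation for $\delta$, are polynomial in $\delta$.  Hence the condition is built from finitely many polynomial equations by Boolean operations and quantifiers over finite dimensional vector spaces.  It defines a constructible set by Chevalley's theorem.
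\end{proof}

Theorem \ref{thm:general_intro} is the case $L = \cS(s,\Sigma^d s')$ of the following.

\begin{Theorem}
\label{thm:general}
Assume that $\cC$ is algebraic.  Let $s,s' \in \cS$, let $L \subseteq \cS(s,\Sigma^d s')$ be a linear subspace, and let $L^{\perp} \subseteq \cS(s',\Sigma^d s)$ be its annihilator.  Then
\[
  \dim L \cdot X(s)X(s')^{\dagger}
  = \int_{\BP L} X(\midd\gamma)\, d\chi
  + \int_{\BP\cS(s',\Sigma^d s) \setminus \BP L^{\perp}} X(\midd\eta)^{\dagger}\, d\chi.
\]
\end{Theorem}

\begin{proof}
Substitute \eqref{equ:mid1} and \eqref{equ:mid2} into the right hand side.  By Lemma \ref{lem:incidence} and Fubini's theorem, the integrands are constructible and we may integrate first over $\gamma$ and $\eta$.  Writing $W = W(U,V)$ and using $W(V,U) = W^{\perp}$, we obtain
\[
  \int_{\Gr(Fs) \times \Gr(Fs')} \Big( \dim(L \cap W) + \dim W^{\perp} - \dim(L^{\perp} \cap W^{\perp}) \Big)\, z^{\wt(U,V)}\, d\chi.
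\]
Now
\[
  \dim W^{\perp} - \dim(L^{\perp} \cap W^{\perp}) = \dim(L+W) - \dim W = \dim L - \dim(L \cap W).
\]
So the factor in brackets is $\dim L$, and \eqref{equ:product} completes the proof.
\end{proof}

\section{Tropical friezes and friezes of positive integers}
\label{sec:friezes}

This section proves Theorems \ref{thm:tropical_intro} and \ref{thm:polytope_intro}.  Recall that $X^{\varphi}(c)$ is the largest value of $\varphi \circ \wt$ on $\Gr(Fc)$.

\begin{Theorem}
\label{thm:tropical}
Let $d$ be odd and let $\varphi : \Ksp(\cT) \rightarrow \BZ$ be a homomorphism.
\begin{enumerate}

  \item  Exchange angles satisfy $X^{\varphi}(s) + X^{\varphi}(s') = \max\{ X^{\varphi}(x_{\bullet}), X^{\varphi}(y_{\bullet}) \}$.

  \item  If $\varphi\theta[M] \geqslant 0$ for all $M \in \modu(\Gamma)$, then $X^{\varphi}(c) = \varphi(\ind c)$ for each segment $c$.  Hence part {\rm (i)} becomes Equation \eqref{equ:tropical} for $f = \varphi \circ \ind$.

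  \item  If $\varphi\theta[M] > 0$ for all $M \neq 0$, then $X(c)$ is $z^{\ind(c)}$ plus a linear combination of monomials $z^g$ with $\varphi(g) < \varphi(\ind c)$.

\end{enumerate}
\end{Theorem}

\begin{proof}
(i):  Since $d$ is odd, $\wt(U,V) = \wt(U) + \wt(V) = \wt(V,U)$.  Take the maximum of $\varphi(\wt(U,V))$ over both sides of \eqref{equ:partition}, and use the weight preserving surjections of Proposition \ref{pro:middle}.

(ii) and (iii):  The homology of $Fc$ lies in even degrees.  Hence $\wt(N) = \ind(c) - \theta[M]$, where $M$ is the module $\HH_*(Fc)/N$.  The point $N = \HH_*(Fc)$ belongs to $\Gr(Fc)$, and it is the only one with $M = 0$.
\end{proof}

Now let $m \geqslant 2d+2$, and let $\cS$ be the higher dimensional cluster category of type $A$ associated to the cyclic polytope $C(m,2d)$.  We need the following facts from \cite[thm.\ 1.2 and prop.\ 6.1]{OT} and \cite[thm.\ 2.6 and lem.\ 2.7]{GW}.
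\begin{itemize}

  \item  The indecomposable objects $O_A$ of $\cS$ are indexed by the internal $d$-simplices of $C(m,2d)$.  These are the subsets $A \subseteq \BZ/m$ with $d+1$ elements, no two of them consecutive.  We have $\Sigma^d O_A = O_{A-1}$.

  \item  The simplex $E$ {\em intertwines} $A = \{ a_0 < \cdots < a_d \}$ if its elements have representatives with $a_0 < e_0 < a_1 < \cdots < a_d < e_d < a_0+m$.  The space $\cS(O_E,\Sigma^d O_A)$ is one dimensional in this case, and zero otherwise.

  \item  Suppose that $E$ and $E'$ both intertwine $A$, and write $E \leqslant E'$ if $e_j \leqslant e'_j$ for all $j$.  A non-zero morphism $O_E \rightarrow \Sigma^d O_A$ factors through $O_{E'}$ if and only if $E \leqslant E'$.

  \item  Identify a triangulation $T$ of $C(m,2d)$ with its set of internal $d$-simplices.  Then $\bigoplus_{E \in T} O_E$ is an Oppermann--Thomas cluster tilting object.

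\end{itemize}
Fix a triangulation $T$ and set $t = \Sigma^{-d}\bigoplus_{E \in T} O_E$, so the variables of $R$ are the $X(O_E)$ with $E \in T$.  Let $S_E$ be the simple $\Gamma$-module at $E$, and write $\hat{y}_E = z^{-\theta[S_E]}$.  Let $T(A)$ be the set of simplices in $T$ which intertwine $A$, partially ordered as above.

\begin{Theorem}
\label{thm:polytope}
\begin{enumerate}

  \item  For each internal $d$-simplex $A$,
\[
  X(O_A) = z^{\ind(O_A)} \sum_J \; \prod_{E \in T(A) \setminus J} \hat{y}_E,
\]
where $J$ runs through the order ideals of $T(A)$.

  \item  If $A$ and $B$ intertwine, then both terms on the right hand side of the exchange relation $X(O_A)X(O_B)^{\dagger} = X(x_{\bullet}) + X(y_{\bullet})^{\dagger}$ are non-zero Laurent polynomials with positive coefficients.

  \item  Let $\rho$ be obtained from $X$ by setting all variables equal to $1$.  Then $\rho(O_A)$ is the number of order ideals of $T(A)$, and it is $1$ if and only if $A \in T$.  The relation in {\rm (ii)} becomes an identity $\rho(O_A)\rho(O_B) = \rho(x_{\bullet}) + \rho(y_{\bullet})$ between positive integers.

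\end{enumerate}
\end{Theorem}

\begin{proof}
(i):  The module $FO_A = \bigoplus_{E \in T} \cS(O_E,\Sigma^d O_A)$ has dimension one at the vertices in $T(A)$ and is zero at the others.  So a submodule is a sum of some of these lines.  By the third fact above, such a sum is closed under the action of $\Gamma$ if and only if it is indexed by an order ideal $J$.  The quotient then has composition factors $S_E$ for $E \in T(A) \setminus J$.

(ii):  By the proof of (i), the set $\Gr(FO_A) \times \Gr(FO_B)$ is finite, so \eqref{equ:mid1} and \eqref{equ:mid2} are finite sums of monomials.  They are non-empty sums, because the pair $(0,Fs')$ is compatible with every $(d+2)$-angle \eqref{equ:angle1}.

(iii):  It only remains to see that $FO_A = 0$ if and only if $O_A \in \Sigma^d\cT$.  We know that $F$ vanishes on $\Sigma^d\cT$.  Conversely, suppose $FO_A = 0$.  In a $(d+2)$-angle $t_d \rightarrow \cdots \rightarrow t_0 \rightarrow O_A \rightarrow \Sigma^d t_d$ with $t_i \in \cT$, the morphism $t_0 \rightarrow O_A$ is zero, so $O_A$ is a direct summand of $\Sigma^d t_d$.
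\end{proof}

\begin{Remark}
Let $T$ consist of the internal $d$-simplices which contain the vertex $m$, and suppose $1 \leqslant a_0 < \cdots < a_d < m$.  Then $T(A)$ is a product of $d$ chains with $a_j - a_{j-1} - 1$ elements.  For $d=1$ we get $\rho(O_A) = a_1 - a_0$, which is the Conway--Coxeter frieze of a fan.  For $d=2$ the numbers $\rho(O_A)$ are binomial coefficients, and for $d=3$ they count plane partitions in a box.
\hfill $\Box$
\end{Remark}

\section{An example of a cluster character on a $5$-angulated category}
\label{sec:example}

This section computes $X$ for the category of \cite[sec.\ 7]{J}, and uses the same category to prove the two negative statements made in the introduction.

\subsection{The category $\cS$}

Let $d = 3$ and $\Phi = \BC(4 \rightarrow 3 \rightarrow 2 \rightarrow 1)/\rad^2$.  Let $\cS$ be the higher dimensional cluster category of $\Phi$, and let $t = \Phi$, so $\Gamma \cong \Phi$.  Denote the simple, indecomposable projective, and indecomposable injective modules by $S(i)$, $P(i)$, and $I(i)$.

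The following data come from \cite[sec.\ 7]{J}.  The Auslander--Reiten quiver of $\cS$ is an oriented cycle with vertices $s_i$ for $i \in \BZ/9$, where
\[
  (s_1, \ldots, s_9) = \big( \Sigma^3P(1), \ldots, \Sigma^3P(4), P(1), \ldots, P(4), I(4) \big).
\]
The pairs of indecomposable objects which have exchange angles are the $\{ s_i,s_{i+4} \}$.  One of the two middle segments is $c^i = (s_{i+1} \rightarrow s_{i+2} \rightarrow s_{i+3})$, and the other is zero.  The index of $I(4)$ is $-[P(1)] + [P(2)] - [P(3)] + [P(4)]$.  If we write $z_i = z^{-[P(i)]}$ and $\hat{y}_i = z^{-\theta[S(i)]}$, then
\[
  \hat{y}_1 = \frac{z_2z_4}{z_3}, \quad
  \hat{y}_2 = \frac{z_3}{z_1z_4}, \quad
  \hat{y}_3 = \frac{z_1z_4}{z_2}, \quad
  \hat{y}_4 = \frac{z_2}{z_1z_3}.
\]

\subsection{The character $X$}

Definition \ref{def:X} gives the following table, in which $\HH_2$ and $\HH_0$ are the homology modules of $Fc^i$.
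\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
  i & X(s_i) & \HH_2 & \HH_0 & X(c^i) \\ \hline
  1 & z_1 & 0 & 0 & \hat{y}_1 \\
  2 & z_2 & 0 & S(1) & \hat{y}_2(1+\hat{y}_1) \\
  3 & z_3 & 0 & S(2) & \hat{y}_3(1+\hat{y}_2) \\
  4 & z_4 & 0 & S(3) & \hat{y}_4(1+\hat{y}_3) \\
  5 & z_1^{-1}(1+\hat{y}_1) & S(1) & S(4) & \hat{y}_1^{-1}(1+\hat{y}_4+\hat{y}_1\hat{y}_4) \\
  6 & z_2^{-1}(1+\hat{y}_2+\hat{y}_1\hat{y}_2) & S(2) & 0 & (\hat{y}_1\hat{y}_2)^{-1}(1+\hat{y}_2) \\
  7 & z_3^{-1}(1+\hat{y}_3+\hat{y}_2\hat{y}_3) & S(3) & 0 & (\hat{y}_2\hat{y}_3)^{-1}(1+\hat{y}_3) \\
  8 & z_4^{-1}(1+\hat{y}_4+\hat{y}_3\hat{y}_4) & S(4) & 0 & (\hat{y}_3\hat{y}_4)^{-1}(1+\hat{y}_4) \\
  9 & z_4^{-1}\hat{y}_4^{-1}(1+\hat{y}_4) & 0 & 0 & \hat{y}_4^{-1}
\end{array}
\]
The nine relations $X(s_i)X(s_{i+4}) = X(c^i) + 1$ can be checked directly from the table.

The row $i=5$ shows the role of the derived category.  The complex $Fc^5$ is $P(2) \rightarrow P(3) \rightarrow P(4)$, and its homology has four graded submodules.  Its class in $\Ext_{\Phi}^3(S(4),S(1))$ is non-zero, so the submodule consisting of $S(4)$ alone does not belong to $\Gr(Fc^5)$.  The missing point is the term $1$ in the exchange relation.

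\subsection{Two obstructions}

For a non-zero Laurent polynomial $Y$ in $z_1, \ldots, z_4$ and $v \in \BZ^4$, let $\deg_v Y$ be the largest value of $v \cdot g$ as $g$ runs through the exponent vectors of $Y$.

\begin{Proposition}
\label{pro:obstructions}
\begin{enumerate}

  \item  Equation \eqref{equ:literal} has no solution on $\cS$, with non-zero values in a field containing $\BQ$, whose values on $s_1, \ldots, s_4$ are algebraically independent over $\BQ$.

  \item  There is no Laurent polynomial $Y$ such that each tropical frieze $f$ on $\cS$ satisfies $f(s_7) = \deg_v Y$ for $v = \big( f(s_1), \ldots, f(s_4) \big)$.

\end{enumerate}
\end{Proposition}

\begin{proof}
(i):  The values $b_i$ on the objects $s_i$ would satisfy
\[
  b_ib_{i+4} = b_{i+1}b_{i+2}^{-1}b_{i+3} + 1.
\]
This expresses $b_5, \ldots, b_{10}$ as subtraction free rational functions of $b_1, \ldots, b_4$.  At the point $(1,1,1,1)$, these functions take the values
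\[
  2, \quad 3, \quad \frac{5}{2}, \quad \frac{8}{3}, \quad \frac{21}{10}, \quad \frac{95}{96}.
\]
So $b_{10} \neq b_1$, although $s_{10} = s_1$.

(ii):  The tropical friezes on $\cS$ are the integer sequences of period $9$ which satisfy $f_i + f_{i+4} = \max\{ f_{i+1} - f_{i+2} + f_{i+3},0 \}$.  Here are four of them, listed for $i = 1, \ldots, 9$.
\[
\begin{array}{c|rrrr|rrrrr}
  f^{(1)} &  0 & -1 & -1 & -1 & 0 &  1 &  1 &  1 & 1 \\
  f^{(2)} &  1 &  1 &  1 &  1 & 0 & -1 & -1 & -1 & 0 \\
  f^{(3)} & -1 & -1 & -1 &  0 & 1 &  1 &  1 &  1 & 0 \\
  f^{(4)} &  0 & -1 & -1 &  0 & 0 &  1 &  2 &  1 & 0
\end{array}
\]
In the first four columns, the last row is the sum of the other three.  Since $\deg_v Y$ is subadditive in $v$, the existence of $Y$ would imply
\[
  2 = f^{(4)}_7 \leqslant f^{(1)}_7 + f^{(2)}_7 + f^{(3)}_7 = 1. \qedhere
\]
\end{proof}

\end{document}
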